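\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\title{Initial traces and unconditional uniqueness for stochastic heat equations and stochastic evolution equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

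\maketitle

\begin{abstract}
In this article we determine all solutions of one-dimensional stochastic heat equations with Lipschitz coefficients and a space-time white noise whose intensity grows linearly in the solution, such as the parabolic Anderson model. Every adapted weak solution on $(0,\infty)\times\R$ has an initial trace in $H^{-1}_{\loc}(\R)$ and is determined by it, and the traces which occur are exactly those of sub-Gaussian growth. No sign, growth, or moment condition is imposed on the solution. Thus the noise rules out Tychonoff's counterexample and makes a Widder-type theorem true without positivity. We also classify the solutions of a class of parabolic stochastic evolution equations in Hilbert spaces, and we give examples and counterexamples which show the role of the assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Initial value problems for semilinear stochastic evolution equations (SEEs) and for stochastic heat equations have been solved for ever larger classes of initial data; see, e.g., \cite{Walsh,DZ,Shiga,BC,NVW,CJKS,CD,HL,AJK,AV,AGV}. In these works one fixes a class of processes, through moment bounds, growth bounds, or a mild formulation, and proves existence and uniqueness within that class. In this article we describe \emph{all} solutions, without prescribing their behaviour at the initial time or at spatial infinity. For the deterministic heat equation two obstacles stand in the way of such a description. Tychonoff~\cite{Tychonoff} constructed a nonzero solution with initial value zero, and the solution
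\begin{equation}
\label{eq:notrace}
  h(t,x)=\textstyle\sum_{k=1}^\infty e^{k-k^2t}\cos(kx)
\end{equation}
has no distributional initial value at all. Widder~\cite{Widder} showed that both obstacles disappear for nonnegative solutions. We show that multiplicative white noise, however weak, removes them for solutions of any sign.

Our first main result (see Theorem~\ref{thm:SEE} below) classifies the solutions of a class of parabolic SEEs on the time interval $(0,T]$. It rests on a small ball estimate for stochastic processes (see Proposition~\ref{prop:smallball} below). Our second main result (see Theorem~\ref{thm:SHE} below) combines this estimate with a pathwise barrier argument to classify the weak solutions of nonlinear stochastic heat equations on the real line.

The starting point of this work is Andersson, Jentzen \& Kurniawan~\cite{AJK}. Corollary~2.10 in~\cite{AJK} solves parabolic SEEs with multiplicative noise for initial values in $H_{-\delta}$, $\delta<1/2$, and Propositions~3.2 and~3.4 in~\cite{AJK} show for two examples that square integrable mild solutions cannot start outside $H_{-1/2}$. On the real line, Shiga~\cite{Shiga} proved uniqueness among weak solutions of subexponential growth. Chen \& Dalang~\cite{CD} constructed unique mild solutions with second moments for signed measures $\mu$ with $\int e^{-ax^2}|\mu|(\mathrm{d}x)<\infty$ for all $a>0$, and showed that the derivative $\delta_0'$ of the Dirac mass has no such solution (see Theorem~2.4 and Proposition~2.11 in~\cite{CD}). For the linear equation, Alberts et al.~\cite{AJRS} showed that this growth condition is sharp for nonnegative superpositions of the Green function, and Hairer \& Labb\'e~\cite{HL} treated data in weighted Besov spaces of negative order. Well-posedness in critical spaces of distributions is developed in~\cite{AV,AGV}. To the best of our knowledge, neither the existence of initial traces for arbitrary solutions nor uniqueness without any growth condition appears in the literature, even for the parabolic Anderson model.

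We now describe the results in more detail. Let $f,\sigma\colon\R\to\R$ be Lipschitz continuous with
\begin{equation}
\label{eq:intro.lower}
  \liminf_{|z|\to\infty}|\sigma(z)|/|z|>0,
\end{equation}
let $\dot W$ be a space-time white noise, and consider the equation
\begin{equation}
\label{eq:SHE}
  \partial_tu=\partial_x^2u+f(u)+\sigma(u)\dot W .
\end{equation}
By a weak solution on $(0,T)\times I$, where $I$ is an open interval, we mean a predictable random field which is almost surely locally square integrable on this open set and satisfies~\eqref{eq:SHE} against compactly supported test functions. Theorem~\ref{thm:SHE} proves the following.
\begin{enumerate}[(i)]
\item For every weak solution on $(0,T)\times I$ the \emph{initial trace}
\begin{equation}
  u_0=\lim\nolimits_{t\searrow0}u_t\quad\text{exists almost surely in }H^{-1}_{\loc}(I).
\end{equation}
\item Two weak solutions on $(0,T)\times\R$ with the same initial trace coincide.
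\item The map $u\mapsto u_0$ is a bijection from the weak solutions on $(0,\infty)\times\R$ onto the $\cF_0$-measurable random elements of
\begin{equation}
\label{eq:classE}
  \mathcal{E}=\big\{\xi\in H^{-1}_{\loc}(\R)\colon e^{-ax^2}\xi\in H^{-1}(\R)\text{ for all }a>0\big\}.
\end{equation}
\end{enumerate}
The class $\mathcal{E}$ contains the measures in~\cite{CD}, and also distributions such as spatial white noise. It does not contain $\delta_0'$. By~(i), not even a local solution without moments can start from $\delta_0'$.

Next let $A$ be a self-adjoint operator on a Hilbert space $H$ which is bounded from above, let $H_r$, $r\in\R$, be the associated interpolation spaces, and let $F\colon H\to H_{-\alpha}$ and $B\colon H\to HS(U,H_{-\beta})$ be Lipschitz continuous, where $\alpha<1$ and $\beta<1/2$. Under the condition
\begin{equation}
\label{eq:elliptic}
  \sup_{v\in H}\frac{\|v\|_H}{1+\|e^AB(v)\|_{HS(U,H)}}<\infty
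\end{equation}
Theorem~\ref{thm:SEE} proves that every solution of
\begin{equation}
\label{eq:SEE}
  \mathrm{d}X_t=[AX_t+F(X_t)]\dd t+B(X_t)\dd W_t,\qquad t\in(0,T],
\end{equation}
converges almost surely in $H_{-1/2}$ as $t\searrow0$, and that these limits parametrise the solutions. It also proves that no approximation of an initial value outside $H_{-1/2}$ yields solutions which stay bounded in probability. The regularity barrier of~\cite{AJK} is therefore exact, and it is not caused by a moment assumption or by the way in which the initial value is attained. The same theorem treats degenerate noise. In particular, it classifies the solutions of~\eqref{eq:SHE} on the circle for $f=0$ and \emph{every} Lipschitz function $\sigma$ (see Corollary~\ref{cor:white} below). It also applies to the parabolic Anderson model with coloured noise on tori of any dimension (see Corollary~\ref{cor:coloured} below). Statements (i) and~(ii) fail for bounded coefficients and for spatially constant noise (see Subsection~\ref{sec:counter} below). We do not know whether they hold if $|\sigma(z)|$ grows like $|z|^\gamma$ with $0<\gamma<1$.

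The existence statements above follow from standard fixed point arguments; the new content is that there are no other solutions. The noise writes the $L^2$-norm of the solution into its low frequencies, where diffusion cannot erase it quickly. At the level of second moments this is the computation behind Proposition~3.2 in~\cite{AJK}, and a related transfer of energy is used by Hairer \& Rosati~\cite{HR} in their study of Lyapunov exponents. Second moments do not suffice here, since a local martingale on $(0,T]$ can have infinite quadratic variation (see Sharpe~\cite{Sharpe}). We pass from moments to probabilities by a stopping time iteration, which is a variant of the classical passage from reverse H\"older inequalities to Muckenhoupt conditions (cf.\ \cite{DM,Kazamaki}). To remove the growth condition we apply the resulting estimate on countably many boxes at once, and then examine the box in which the solution comes closest to a barrier. This last step is modelled on the choice of a weighted maximum point in Krylov \& Safonov~\cite{KS}.

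\subsection{Notation}

We fix a stochastic basis $(\Omega,\cF,\P,(\cF_t)_{t\ge0})$ whose filtration is complete and right-continuous. Hilbert spaces are real and separable, and $HS(U,H)$ is the space of Hilbert-Schmidt operators from $U$ to $H$. For a function $v$ of time with values in a normed space we write $\|v\|_{L^2(a,b)}=(\int_a^b\|v_t\|^2\dd t)^{1/2}$. Sobolev spaces $H^s$ carry upper indices and interpolation spaces $H_r$ carry lower indices. We write $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ and $P_t\psi=p_t*\psi$, and $M_g$ denotes multiplication by $g$. Primes denote spatial derivatives. The constants $c,C\in(0,\infty)$ may change from line to line. We freely use It\^o's isometry, the Burkholder-Davis-Gundy inequality, and the stochastic Fubini theorem in Hilbert spaces (see~\cite{DZ}).

\section{Stochastic evolution equations (SEEs) without prescribed initial values}
\label{sec:SEE}

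\subsection{Setting}
\label{sec:setting}

Let $H$ and $U$ be Hilbert spaces, let $W$ be an $\operatorname{Id}_U$-cylindrical $(\cF_t)$-Wiener process, and let $T\in(0,\infty)$, $\eta\in\R$, $\alpha\in[0,1)$, $\beta\in[0,1/2)$. Let $A$ be a self-adjoint operator on $H$ with $\sup\operatorname{spectrum}(A)<\eta$, and let $H_r$, $r\in\R$, be the spaces with the norms $\|(\eta-A)^r\cdot\|_H$. We call a pair $(\bff,\bg)$ of predictable processes \emph{admissible} if its paths lie in $L^2((0,T);H_{-\alpha}\times HS(U,H_{-\beta}))$, and in this case we put
\begin{equation}
  \Psi(\bff,\bg)_t=\int_0^te^{(t-r)A}\bff_r\dd r+\int_0^te^{(t-r)A}\bg_r\dd W_r .
\end{equation}
An \emph{orbit} is a family $(h_t)_{t\in(0,T]}$ of $\cF_0$-measurable $H$-valued random variables which almost surely satisfies $h_t=e^{(t-s)A}h_s$ for all $0<s<t\le T$. We consider processes $X$ which satisfy for all $0<s<t\le T$ almost surely
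\begin{equation}
\label{eq:mild}
  X_t=e^{(t-s)A}X_s+\int_s^te^{(t-r)A}\bff_r\dd r+\int_s^te^{(t-r)A}\bg_r\dd W_r .
\end{equation}
By the spectral theorem there are for every $\tau>0$ constants $c,C$ such that
\begin{equation}
\label{eq:square}
  c\|v\|_{H_{-1/2}}^2\le\int_0^\tau\|e^{tA}v\|_H^2\dd t\le C\|v\|_{H_{-1/2}}^2,\qquad v\in H_{-1/2}.
\end{equation}

\subsection{Stochastic convolutions and orbits}

The next lemma collects the standard linear facts which we need.

\begin{lemma}
\label{lem:linear}
Assume the setting in Subsection~\ref{sec:setting} and let $(\bff,\bg)$ be admissible. Then
\begin{enumerate}[(i)]
\item $\Psi=\Psi(\bff,\bg)$ has a version with paths in $C([0,T];H_{-1/2})\cap L^2((0,T);H)$, and for all $\mu\ge0$ and all stopping times $\rho\le T$ it holds that
\begin{equation}
\label{eq:contraction}
  \E\int_0^\rho e^{-2\mu t}\|\Psi_t\|_H^2\dd t
  \le c_\mu\,\E\int_0^\rho e^{-2\mu t}\big(\|\bff_t\|_{H_{-\alpha}}^2+\|\bg_t\|_{HS(U,H_{-\beta})}^2\big)\dd t,
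\end{equation}
where $c_\mu$ does not depend on $\bff,\bg,\rho$ and tends to $0$ as $\mu\to\infty$,
\item if $X$ is adapted, has paths in $C((0,T];H_{-1/2})$, and satisfies~\eqref{eq:mild}, then $X-\Psi$ is an orbit, and
\item an orbit $h$ has paths in $L^2((0,T);H)$ if and only if $h_t=e^{tA}\xi$ for an $\cF_0$-measurable $H_{-1/2}$-valued random variable $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|e^{tA}\|_{L(H_{-r},H)}\le Ct^{-r}$ for $r\ge0$ and $t\le T$. After replacing $(\bff,\bg)$ by $\one_{[0,\rho]}(\bff,\bg)$, Young's inequality and It\^o's isometry give~\eqref{eq:contraction} with
\[
  c_\mu=C\Big(\int_0^Te^{-\mu t}t^{-\alpha}\dd t\Big)^2+C\int_0^Te^{-2\mu t}t^{-2\beta}\dd t .
\]
By localisation, $\Psi$ has paths in $L^2((0,T);H)$. The Lebesgue integral in $\Psi$ is continuous in $H_{-1/2}$ because $\|e^{tA}\|_{L(H_{-\alpha},H_{-1/2})}$ is square integrable on $(0,T)$. The stochastic integral has a continuous version in $H_{-1/2}$ because $e^{t(A-\eta)}$ is a contraction semigroup on this space (see Chapter~6 in~\cite{DZ}). This proves~(i).

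In~(ii) the process $h=X-\Psi$ satisfies $h_t=e^{(t-s)A}h_s$. Hence $h_t$ is $H$-valued and $\cF_s$-measurable for every $s>0$, and so it is $\cF_0$-measurable.

If an orbit $h$ has paths in $L^2((0,T);H)$, then~\eqref{eq:square} and the continuity of translations give
\[
  \|h_s-h_{\tilde s}\|_{H_{-1/2}}^2\le C\int_0^{T/2}\|h_{t+s}-h_{t+\tilde s}\|_H^2\dd t\to0\qquad\text{as }s,\tilde s\searrow0 .
\]
The limit $\xi$ of $h_s$ satisfies $h_t=e^{tA}\xi$. The converse in~(iii) follows from~\eqref{eq:square}.
\end{proof}

\subsection{A small ball estimate for stochastic processes}

\begin{lemma}
\label{lem:descent}
Let $c_0\ge1$ and let $(N_t)_{t\in[0,T]}$ be a nonnegative adapted process with continuous paths. Assume that
\begin{equation}
\label{eq:RH}
  \E[N_\rho^2\mid\Gamma]\ge(n/c_0)^2\qquad\text{and}\qquad\E[N_\rho^4\mid\Gamma]\le(c_0n)^4
\end{equation}
for all real $n\ge c_0$, all stopping times $\tau\le\rho\le T$, and all $\Gamma\in\cF_\tau$ of positive probability on which $N_\tau=n$. Then there exist $C,\theta>0$, depending only on $c_0$, such that for all $K>0$ it holds that
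\begin{equation}
  \P\big(\sup\nolimits_{t\le T}N_t\ge K,\ N_T\le1\big)\le CK^{-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K\ge c_0$. Put $n_k=K(2c_0)^{-k}$, $\tau_0=\inf\{t\colon N_t=n_0\}$, and $\tau_{k+1}=\inf\{t\ge\tau_k\colon N_t=n_{k+1}\}$, where $\inf\emptyset=\infty$. For $n_k\ge c_0$ apply~\eqref{eq:RH} with $\tau=\tau_k\wedge T$, $\rho=\tau_{k+1}\wedge T$, and $\Gamma=\{\tau_k\le T\}$. The Paley-Zygmund inequality gives $\P(\Gamma,\,N_\rho>n_{k+1})\ge\frac12c_0^{-8}\P(\Gamma)$. Since $N_\rho=n_{k+1}$ on $\{\tau_{k+1}\le T\}$, we obtain
\[
  \P(\tau_{k+1}\le T)\le(1-\tfrac12c_0^{-8})\,\P(\tau_k\le T).
\]
Let $k$ be the largest integer with $n_k\ge c_0$. By continuity the event in question is contained in $\{\tau_k\le T\}$. Its probability is therefore at most $(1-\frac12c_0^{-8})^k$, and $k\ge\log_{2c_0}(K/c_0)-1$.
\end{proof}

In the next result $Y$ is an observation of the process $X$ at the final time, and $\err$ is an error term. The essential assumption is the last inequality in~\eqref{eq:hypY}. Neither moments nor a Markov property are assumed.

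\begin{prop}[Small ball estimate]
\label{prop:smallball}
Let $L\ge1$, $\alpha\in[0,1)$, $\beta,\gamma\in[0,1/2)$ satisfy $\alpha+\gamma<1$. Then there exist $T_0\in(0,1/2]$ and $C,\theta>0$, depending only on $L,\alpha,\beta,\gamma$, with the following property.

Let $H,U,W$ be as in Subsection~\ref{sec:setting}, let $T\le T_0$, and let $\nu\colon H\to[0,\infty)$ be $L$-Lipschitz. Let $X$ and $\err$ be predictable processes with values in $H$ and $[0,\infty)$ whose paths are square integrable on $(0,T)$, and put $\Xi_r=\nu(X_r)+\err_r$. Let $h$ and $y$ be $\cF_0$-measurable random elements of $L^2((0,T);H)$ and $H$. Assume that almost surely, for almost every $t\in(0,T)$,
\begin{equation}
\begin{split}
  X_t&=h_t+\int_0^t\bF(t,r)\dd r+\int_0^t\bG(t,r)\dd W_r,\\
  Y&=y+\int_0^T\bF^*_r\dd r+\int_0^T\bG^*_r\dd W_r,
\end{split}
\end{equation}
where the integrands are jointly measurable, predictable in $r$, and satisfy in the norms of $H$ and $HS(U,H)$
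\begin{gather}
\label{eq:hypX}
  \|\bF(t,r)\|\le L(t-r)^{-\alpha}r^{-\gamma}\Xi_r,\qquad\|\bG(t,r)\|\le L(t-r)^{-\beta}\Xi_r,\\
\label{eq:hypY}
  \|\bF^*_r\|\le Lr^{-\gamma}\Xi_r,\qquad\|\bG^*_r\|\le L\Xi_r,\qquad\nu(X_r)\le L(\|\bG^*_r\|+\err_r).
\end{gather}
Then for all real $K,n>0$ it holds that
\begin{equation}
  \P\Big(\|\nu(X)\|_{L^2(0,T)}+\|\nu(h)\|_{L^2(0,T)}\ge Kn,\ \ \|Y\|+\|\err\|_{L^2(0,T)}\le n\Big)\le CK^{-\theta}.
\end{equation}
\end{prop}

\begin{proof}
Dividing all processes by $n$ and replacing $\nu$ by $\nu(n\,\cdot)/n$, we may assume that $n=1$. Throughout this proof let $\mathcal{H}=L^2((0,T);H)$ and define for $s\in[0,T]$
\begin{align*}
  Y_s&=y+\int_0^s\bF^*_r\dd r+\int_0^s\bG^*_r\dd W_r,\\
  Z_s(t)&=h_t+\int_0^{s\wedge t}\bF(t,r)\dd r+\int_0^{s\wedge t}\bG(t,r)\dd W_r .
\end{align*}
We regard $Z_s$ as an element of $\mathcal{H}$. By the stochastic Fubini theorem its last term is the $\mathcal{H}$-valued stochastic integral of $\one_{(r,T)}\bG(\cdot,r)$, whose norm in $HS(U,\mathcal{H})$ is at most $CT^{1/2-\beta}\Xi_r$. To bound the drift choose $q$ with $\gamma<1/q<\min\{1-\alpha,1/2\}$. The inequalities of Young and H\"older show that the kernel $\one_{r<t}(t-r)^{-\alpha}r^{-\gamma}$ defines an operator on $L^2(0,T)$ of norm at most
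\begin{equation}
\label{eq:young}
  \|t^{-\alpha}\|_{L^{q/(q-1)}(0,T)}\|t^{-\gamma}\|_{L^q(0,T)}\le CT^{1-\alpha-\gamma}.
\end{equation}
Hence $Z$ is an adapted $\mathcal{H}$-valued process with continuous paths. For each $s$ we have almost surely $Z_s=X$ a.e.\ on $(0,s)$, and by continuity this holds for all $s$ simultaneously. Put
\begin{gather*}
  \zeta=T\wedge\inf\{s\colon\|\err\|_{L^2(0,s)}>1\},\\
  R_s=\|\nu(Z_s)\|_{L^2(s,T)},\qquad N_s=\|Y_{s\wedge\zeta}\|+R_{s\wedge\zeta}.
\end{gather*}
The process $N$ is adapted and continuous. We verify~\eqref{eq:RH} for it.

Let $m\ge1$, let $\tau\le\rho\le T$ be stopping times, and let $\Gamma\in\cF_\tau$ be an event of positive probability on which $N_\tau\le m$. Write $\bar\tau=\tau\wedge\zeta$, $\bar\rho=\rho\wedge\zeta$, and $\|\cdot\|_p$ for the norm of $L^p(\P(\cdot\mid\Gamma))$. The process $\one_\Gamma\one_{(\bar\tau,\bar\rho]}=\one_\Gamma\one_{(\tau,\rho]}\one_{[0,\zeta]}$ is predictable. Put
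\begin{gather*}
  D=\|\nu(X)\|_{L^2(\bar\tau,\bar\rho)},\qquad J=\int_{\bar\tau}^{\bar\rho}\bG^*_r\dd W_r,\\
  \Delta=L\|Z_{\bar\rho}-Z_{\bar\tau}\|_{\mathcal{H}}+\int_{\bar\tau}^{\bar\rho}\|\bF^*_r\|\dd r .
\end{gather*}
Since $D^2+R_{\bar\rho}^2=\|\nu(Z_{\bar\rho})\|_{L^2(\bar\tau,T)}^2$, we have
\begin{equation}
\label{eq:balance}
  \big|(D^2+R_{\bar\rho}^2)^{1/2}-R_{\bar\tau}\big|+\|Y_{\bar\rho}-Y_{\bar\tau}-J\|\le\Delta .
\end{equation}
Moreover, $\|\Xi\|_{L^2(\bar\tau,\bar\rho)}\le D+1$. Let $\delta=1/(16(L+2))$. By~\eqref{eq:hypX}--\eqref{eq:young} and the Burkholder-Davis-Gundy inequality we can fix $T_0$ so small that $\|\Delta\|_4\le\delta(\|D\|_4+1)$. Then~\eqref{eq:balance} gives $\|D\|_4\le m+\delta(\|D\|_4+1)$. We first decrease $\rho$ so that $D$ is bounded, absorb $\delta\|D\|_4$, and then use monotone convergence. This yields
\begin{equation}
\label{eq:upper}
  \|D\|_4\le3m,\qquad\|\Delta\|_4\le4\delta m,\qquad\|N_\rho\|_4\le m+\|\Delta\|_4+\|J\|_4\le Cm .
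\end{equation}
Now assume that $N_\tau=m$ on $\Gamma$ and put $S=\|N_\rho\|_2+4\delta m$. Orthogonality and~\eqref{eq:balance} give
\[
  \|Y_{\bar\tau}\|_2^2+\|J\|_2^2=\|Y_{\bar\tau}+J\|_2^2\le S^2 .
\]
It\^o's isometry and the last inequality in~\eqref{eq:hypY} give $\|D\|_2\le L(\|J\|_2+1)$. Using~\eqref{eq:balance} once more, we obtain
\[
  m\le\|Y_{\bar\tau}\|_2+\|D\|_2+\|R_{\bar\rho}\|_2+4\delta m\le(L+2)S+L=(L+2)\|N_\rho\|_2+\tfrac m4+L .
\]
For $m\ge4L$ it follows that $\|N_\rho\|_2\ge m/(2L+4)$. Together with~\eqref{eq:upper} this proves~\eqref{eq:RH}.

On the event $E=\{\|Y\|+\|\err\|_{L^2(0,T)}\le1\}$ we have $\zeta=T$ and $N_T=\|Y\|\le1$. Let $K\ge1$. Lemma~\ref{lem:descent} gives $\P(E,\,N_0\ge\sqrt K)\le CK^{-\theta/2}$. Next apply~\eqref{eq:upper} with $\tau=0$, $\rho=T$, $m=\sqrt K$, and $\Gamma=\{N_0<\sqrt K\}$. Markov's inequality gives $\P(\Gamma,\,D+R_0\ge K)\le256K^{-2}$. On $E$ we have $D+R_0=\|\nu(X)\|_{L^2(0,T)}+\|\nu(h)\|_{L^2(0,T)}$. Adding the two bounds and renaming $\theta$ proves Proposition~\ref{prop:smallball}.
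\end{proof}

\subsection{Initial traces, existence, and uniqueness for SEEs}

A \emph{solution} of~\eqref{eq:SEE} is an adapted process $X$ with paths in $C((0,T];H)$ which satisfies~\eqref{eq:mild} with $\bff=F(X)$ and $\bg=B(X)$. Nothing is assumed as $t\searrow0$. We identify indistinguishable processes.

\begin{theorem}
\label{thm:SEE}
Assume the setting in Subsection~\ref{sec:setting}, let $F\colon H\to H_{-\alpha}$ and $B\colon H\to HS(U,H_{-\beta})$ be Lipschitz continuous, put $\nu(v)=\|e^AB(v)\|_{HS(U,H)}$, and assume that
\begin{equation}
\label{eq:dominated}
  \sup_{v\in H}\frac{\|F(v)\|_{H_{-\alpha}}+\|B(v)\|_{HS(U,H_{-\beta})}}{1+\nu(v)}<\infty .
\end{equation}
Then
\begin{enumerate}[(i)]
\item for every solution $X$ of~\eqref{eq:SEE} the pair $(F(X),B(X))$ is admissible, and the map $X\mapsto X-\Psi(F(X),B(X))$ is a bijection from the solutions onto the orbits $h$ with $\int_0^T\nu(h_t)^2\dd t<\infty$ almost surely.
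\end{enumerate}
Under the stronger condition~\eqref{eq:elliptic} it holds in addition that
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item every solution has almost surely a limit $X_0$ in $H_{-1/2}$ as $t\searrow0$, and $X\mapsto X_0$ is a bijection from the solutions onto the $\cF_0$-measurable $H_{-1/2}$-valued random variables, and
\item if $(X^i)_i$ is a family of solutions and $(X^i_t)_i$ is bounded in probability in $H_{-r}$ for some $t\in(0,T]$ and $r\ge0$, then $(X^i_0)_i$ is bounded in probability in $H_{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a solution and let $0<s<s+\tau\le T$ with $\tau\le1/2$. After a time shift by $s$, the hypotheses \eqref{eq:hypX}--\eqref{eq:hypY} hold on $(0,\tau)$ with $\gamma=0$, $\err=1$,
\[
  h_t=e^{tA}X_s,\qquad Y=e^{(1-\tau)A}X_{s+\tau},\qquad\bG^*_r=e^{(1-r)A}B(X_{s+r}),
\]
and a constant $L$ which does not depend on $X,s,\tau$. Indeed, the upper bounds follow from~\eqref{eq:dominated}, and $\nu(X_{s+r})=\|e^{rA}\bG^*_r\|\le e^{|\eta|}\|\bG^*_r\|$. For $\tau\le T_0$ Proposition~\ref{prop:smallball} therefore gives
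\begin{multline}
\label{eq:backward}
  \P\Big(\|\nu(X)\|_{L^2(s,s+\tau)}+\|\nu(e^{\cdot A}X_s)\|_{L^2(0,\tau)}\ge Kn,\\
  \|e^{(1-\tau)A}X_{s+\tau}\|_H+1\le n\Big)\le CK^{-\theta}.
\end{multline}
Fix such a $\tau<T$ and let $s\searrow0$. Fatou's lemma shows that the event
\[
  \big\{\|\nu(X)\|_{L^2(0,\tau)}=\infty,\ \|e^{(1-\tau)A}X_\tau\|_H+1<n\big\}
\]
has probability at most $CK^{-\theta}$. Since $K$ and $n$ are arbitrary, $\|\nu(X)\|_{L^2(0,T)}$ is almost surely finite, and $(F(X),B(X))$ is admissible. By Lemma~\ref{lem:linear}, $h=X-\Psi(F(X),B(X))$ is an orbit and $X-h$ has paths in $L^2((0,T);H)$. As $\nu$ is Lipschitz continuous, $\|\nu(h)\|_{L^2(0,T)}$ is finite.

If two solutions $X,\tilde X$ have the same orbit, then
\[
  X-\tilde X=\Psi\big(F(X)-F(\tilde X),B(X)-B(\tilde X)\big)
\]
has paths in $L^2((0,T);H)$. We stop when $\|X-\tilde X\|_{L^2(0,t)}$ reaches $n$ and apply~\eqref{eq:contraction} with large $\mu$. Letting $n\to\infty$ gives $X=\tilde X$.

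Conversely, let $h$ be an orbit with $\|\nu(h)\|_{L^2(0,T)}<\infty$. By partitioning $\Omega$ into sets in $\cF_0$ we may assume that this norm is bounded. By~\eqref{eq:dominated} and~\eqref{eq:contraction}, the map $V\mapsto\Psi(F(h+V),B(h+V))$ is a contraction on the predictable elements of $L^2(\Omega\times(0,T);H)$ in an exponentially weighted norm. For its fixed point $V$ the process $X=h+V$ is continuous in $H_{-1/2}$ on $(0,T]$ and satisfies~\eqref{eq:mild} with $\bff=F(X)$, $\bg=B(X)$. For almost every $s$ we have $X_s\in H$ almost surely. The classical theory for $H$-valued initial values (see, e.g., Sections~6--7 in~\cite{NVW}) gives a mild solution on $[s,T]$ with continuous paths in $H$ which starts from $X_s$. It coincides with $X$ by the uniqueness argument above. Hence $X$ is a solution, and (i) is proved.

Now assume~\eqref{eq:elliptic}. Then $\|\nu(h)\|_{L^2(0,T)}$ is finite if and only if $h\in L^2((0,T);H)$. Thus (ii) follows from (i) and Lemma~\ref{lem:linear}. In particular, \eqref{eq:backward} also holds for $s=0$. By~\eqref{eq:backward}, \eqref{eq:elliptic}, and~\eqref{eq:square}, if $(X^i_{s+\tau})_i$ is bounded in probability in some $H_{-r}$, then $(X^i_s)_i$ is bounded in probability in $H_{-1/2}$. Finitely many such steps lead from time $t$ to time $0$. This proves~(iii).
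\end{proof}

\section{Stochastic heat equations without sign, growth, or moment conditions}
\label{sec:SHE}

\subsection{Setting}
\label{sec:setting2}

Let $W$ be an $\operatorname{Id}_{L^2(\R)}$-cylindrical $(\cF_t)$-Wiener process and let $\|\cdot\|$ be the norm of $L^2(\R)$. Let $L\ge1$ and let $f,\sigma\colon\R\to\R$ be Borel functions which satisfy for all $z\in\R$
\begin{equation}
\label{eq:growth}
  |f(z)|+|\sigma(z)|\le L(1+|z|)\qquad\text{and}\qquad|z|\le L(1+|\sigma(z)|).
\end{equation}
For Lipschitz functions the existence of such an $L$ is equivalent to~\eqref{eq:intro.lower}. Let $T\in(0,\infty]$ and let $I\subseteq\R$ be an open interval. A \emph{weak solution} on $(0,T)\times I$ is a predictable random field $u$ with paths in $L^2_{\loc}((0,T)\times I)$ which satisfies for every $\varphi\in C_c^\infty((0,T)\times I)$ almost surely
\begin{equation}
\label{eq:weak}
  \iint\big[u\,(\partial_t\varphi+\varphi'')+f(u)\varphi\big]\dd x\dd t+\int_0^T\langle\sigma(u_t)\varphi_t,\mathrm{d}W_t\rangle=0 .
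\end{equation}
We identify weak solutions which agree almost everywhere. We use Lemma~\ref{lem:linear} with $H=U=L^2(\R)$, $A=\partial_x^2$, $\eta=1$, $\alpha=1/2$, and $\beta=1/3$. Then $H_r=H^{2r}(\R)$ and $\|M_g\|_{HS(U,H_{-\beta})}=c\|g\|$.

A \emph{Gaussian weight with horizon $t^*$} is a positive multiple of $w_t(x)=p_{t^*-t}(x-x^*)$, $t<t^*$, for some $x^*\in\R$. Given such a weight and a cutoff function $\chi$, we always write
\begin{equation}
\label{eq:b}
  b_t=|\chi''|+(1+|w_t'/w_t|)\,|\chi'| .
\end{equation}
We fix $\chi_0\in C_c^\infty((-1,1))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1/2,1/2]$.

\subsection{A doubling inequality for weak solutions}

\begin{lemma}[Localisation]
\label{lem:local}
Assume the setting in Subsection~\ref{sec:setting2}, let $u$ be a weak solution, let $\chi\in C^\infty(\R)\cap L^2(\R)$ have support in $I$, and put
\[
  \bar\chi=|\chi|+|\chi'|+|\chi''|,\qquad\bff=\chi f(u)+\chi''u-2(\chi'u)',\qquad\bg=M_{\chi\sigma(u)} .
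\]
\begin{enumerate}[(i)]
\item If $\bar\chi u$ has paths in $L^2_{\loc}((0,T);L^2(\R))$, then $\chi u$ has an adapted representative with paths in $C((0,T);H^{-1}(\R))$ which satisfies~\eqref{eq:mild} for $0<s<t<T$.
\item If $\bar\chi u$ has paths in $L^2_{\loc}([0,T);L^2(\R))$, then $\chi u_t$ converges almost surely in $H^{-1}(\R)$ as $t\searrow0$ to an $\cF_0$-measurable limit $\xi$, and $\chi u_t=P_t\xi+\Psi(\bff,\bg)_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty((0,T))$. By~\eqref{eq:weak} and the stochastic Fubini theorem, applied to a countable dense set of test functions, the difference
\[
  \vartheta\chi u-\Psi\big(\vartheta\bff+(\partial_t\vartheta)\chi u,\vartheta\bg\big)
\]
is almost surely a distributional solution of the heat equation on $(0,T)\times\R$. It lies in $L^2_{\loc}((0,T);L^2(\R))$ and vanishes for small times. Taking Fourier transforms in $x$ shows that it is zero. Choosing $\vartheta=1$ on a given compact interval proves~(i). Item~(ii) follows from~(i) and Lemma~\ref{lem:linear}.
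\end{proof}

From now on we use the representative of $u$ which is continuous on $(0,T)$ with values in $H^{-1}_{\loc}(I)$. The next lemma rests on the Brownian bridge identity for the heat kernel, which is also a basic tool in~\cite{BC,CD}.

\begin{lemma}[Gaussian weights]
\label{lem:weights}
Let $w$ be a Gaussian weight with horizon $t^*$, and let $r<t<t^*$ satisfy $\lambda:=(t^*-t)/(t^*-r)\ge1/4$. Then for all $v$ with $w_rv\in L^2(\R)$ it holds that
\begin{equation}
\label{eq:w1}
\begin{split}
  \|w_tP_{t-r}v\|&\le2\|w_rv\|,\\
  \|w_tP_{t-r}M_v\|_{HS(L^2(\R),L^2(\R))}&=(8\pi\lambda(t-r))^{-1/4}\|w_rv\| .
\end{split}
\end{equation}
If $t-r\le1$, then for all $\chi\in C_c^\infty(\R)$ and $v\in L^2_{\loc}(\R)$ it holds that
\begin{equation}
\label{eq:w2}
  \big\|w_tP_{t-r}\big(\chi''v-2(\chi'v)'\big)\big\|\le6(t-r)^{-1/2}\|b_rw_rv\| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x^*=0$. Put $\ell=\lambda(t-r)$. Then $w_t(x)p_{t-r}(x-y)=p_\ell(x-\lambda y)w_r(y)$. Hence $w_tP_{t-r}v=S(w_rv)$, where $S$ has the kernel $p_\ell(x-\lambda y)$. Young's inequality gives
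\[
  \|S\psi\|\le\lambda^{-1/2}\|\psi\|,\qquad\|S\psi'\|\le\lambda^{1/2}\|p_\ell'\|_{L^1(\R)}\|\psi\|\le(t-r)^{-1/2}\|\psi\| .
\]
The Hilbert-Schmidt norm of $SM_\psi$ is $\|p_\ell\|\|\psi\|=(8\pi\ell)^{-1/4}\|\psi\|$. This proves~\eqref{eq:w1}. For~\eqref{eq:w2} we also use $w_r(\chi'v)'=(w_r\chi'v)'-w_r'\chi'v$.
\end{proof}

The next result says that a weak solution is unlikely to be much smaller on the second half of a time interval than on the first, unless the cutoff error is large. Its constants do not depend on the length of the interval or on the weight.

\begin{prop}[Doubling inequality]
\label{prop:doubling}
Assume the setting in Subsection~\ref{sec:setting2}. Then there exist $\tau_0\in(0,1/2]$ and $C,\theta>0$, depending only on $L$, with the following property. Let $u$ be a weak solution, let $0<s<s+\tau<T$ with $\tau\le\tau_0$, let $0\le\chi\in C_c^\infty(I)$, let $w$ be a Gaussian weight with horizon $t^*\ge s+2\tau$, and put
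\begin{equation}
  X_t=w_t\chi u_t,\qquad\err_t=\|w_t\chi\|+\big\|(b_t-t^{-1/5}\chi)^+w_tu_t\big\| .
\end{equation}
Then for all real $K,n>0$ the event
\begin{equation}
\label{eq:doubling}
  \|X\|_{L^2(s,s+\tau/2)}\ge Kn,\qquad\tau^{-1/2}\|X\|_{L^2(s+\tau/2,s+\tau)}+\|\err\|_{L^2(s,s+\tau)}\le n
\end{equation}
has probability at most $CK^{-\theta}$.
\end{prop}

\begin{proof}
Throughout this proof let $\bff,\bg$ be as in Lemma~\ref{lem:local}, and put $\bar t=s+3\tau/2$, $\Xi_r=\|X_r\|+\err_r$, $\bF(t,r)=w_tP_{t-r}\bff_r$, and $\bG(t,r)=w_tP_{t-r}\bg_r$. Lemma~\ref{lem:weights} applies for $s<r<t\le\bar t$. Since $\|b_rw_ru_r\|\le r^{-1/5}\|X_r\|+\err_r$, it gives for $r<s+\tau$
\begin{equation}
\label{eq:kernels}
  \|\bF(t,r)\|\le C(t-r)^{-1/2}(r-s)^{-1/5}\Xi_r,\qquad\|\bG(t,r)\|_{HS}\le C(t-r)^{-1/4}\Xi_r .
\end{equation}
By Lemma~\ref{lem:local} we have $X_t=h_t+\int_s^t\bF(t,r)\dd r+\int_s^t\bG(t,r)\dd W_r$. Here $h_t=w_tP_{t-s}(\chi u_s)$ is square integrable on $(s,s+\tau)$ by~\eqref{eq:square}. For $t\in[s,s+\tau]$ put $Y_t=\tau^{1/4}w_{\bar t}P_{\bar t-t}(\chi u_t)$. Then
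\begin{gather*}
  Y_t=Y_s+\int_s^t\bF^*_r\dd r+\int_s^t\bG^*_r\dd W_r,\\
  \bF^*_r=\tau^{1/4}\bF(\bar t,r),\qquad\bG^*_r=\tau^{1/4}\bG(\bar t,r).
\end{gather*}
For $r\in(s,s+\tau)$ we have $\bar t-r\in[\tau/2,3\tau/2]$ and $\tau^{-1/4}\le(r-s)^{-1/4}$. Hence \eqref{eq:kernels}, \eqref{eq:w1}, and~\eqref{eq:growth} yield
\begin{gather*}
  \|\bF^*_r\|\le C(r-s)^{-9/20}\Xi_r,\qquad\|\bG^*_r\|_{HS}\le C\Xi_r,\\
  \|X_r\|\le L\big(\|w_r\chi\sigma(u_r)\|+\|w_r\chi\|\big)\le C(\|\bG^*_r\|_{HS}+\err_r).
\end{gather*}
We apply Proposition~\ref{prop:smallball} on $(s,t)$ with $\nu=\|\cdot\|$, $\alpha=1/2$, $\beta=1/4$, $\gamma=9/20$, and we put $\tau_0=T_0$. It shows that each of the events
\[
  E_t=\big\{\|X\|_{L^2(s,t)}\ge Kn,\ \|Y_t\|+\|\err\|_{L^2(s,t)}\le5n\big\},\qquad t\in(s+\tau/2,s+\tau),
\]
has probability at most $CK^{-\theta}$. On the event~\eqref{eq:doubling}, the set of such $t$ with $\|X_t\|\le2n$ has Lebesgue measure at least $\tau/4$. By~\eqref{eq:w1} we have $\|Y_t\|\le2\|X_t\|$, so $E_t$ occurs for these $t$. Integrating over $t$ completes the proof.
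\end{proof}

\subsection{A priori growth bounds for weak solutions}

\begin{prop}[Growth bound]
\label{prop:growth}
Assume the setting in Subsection~\ref{sec:setting2}, let $u$ be a weak solution, let $\varepsilon=1/30$, $T_1\in(0,T)$, and let $R_0>0$ satisfy $[-R_0,R_0]\subseteq I$. Put $\varrho_R(t,x)=T_1(1-x^2/R^2)-t$. Then almost surely there exists $\Lambda_0<\infty$ such that for all $R\ge R_0$ with $[-R,R]\subseteq I$ it holds that
\begin{equation}
\label{eq:apriori}
  \iint_{\{t>0,\ \varrho_R>0\}}u^2\exp\Big(-2\Lambda_0t^{-\varepsilon}-\frac{2x^2}{\varrho_R(t,x)}\Big)\dd x\dd t\le1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: countably many doubling inequalities.} For $j\in\N$ put
\[
  N=j^\varepsilon,\qquad\tau=Nj^{-2},\qquad d=10Nj^{-1}.
\]
A \emph{$j$-configuration} is a tuple $(s,z,\kappa,m)\in(j^{-2}\Z)^2\times\Z^2$ with entries in $[-j^3,j^3]$ for which the box $\mathcal{B}=[s,s+\tau]\times[z-d,z+d]$ lies in $(0,T)\times I$. To it we attach $\chi=\chi_0((\cdot-z)/d)$, $n=e^m$, $K=e^{N/4}$, and
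\begin{equation}
\label{eq:tilt}
  w_{s+t}(z+y)=\Big(1-\frac t{2\tau}\Big)^{-1/2}\exp\Big(-\kappa y-\kappa^2t-\frac{(y+2\kappa t)^2}{4(2\tau-t)}\Big).
\end{equation}
The right hand side equals $(8\pi\tau)^{1/2}e^{2\kappa^2\tau}p_{2\tau-t}(y+4\kappa\tau)$, so $w$ is a Gaussian weight with horizon $s+2\tau$. There are at most $Cj^{16}$ such configurations, and $\sum_jj^{16}\exp(-\theta j^\varepsilon/4)<\infty$. By Proposition~\ref{prop:doubling} and the Borel-Cantelli lemma there exists almost surely $j_0<\infty$ such that
\begin{equation}
\label{eq:BC}
  \text{no $j$-configuration with $j\ge j_0$ satisfies~\eqref{eq:doubling}.}
\end{equation}
We fix such a sample point. The rest of the proof is deterministic. The constants $c,C$ and the terms $o(\cdot)$, which refer to $j\to\infty$, are uniform in all parameters other than $T_1$ and $R_0$.

\emph{Step 2: choice of a box.} Let $\Lambda_0\ge1$ be large and suppose that~\eqref{eq:apriori} fails for some $R$. Write $\varrho=\varrho_R$ and $q=x^2/\varrho$. For $s_0>0$ and $\Lambda\ge\Lambda_0$ put
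\[
  \mathcal{D}=\{t>s_0,\ \varrho>0\},\qquad\phi=\Lambda(t-s_0)^{-\varepsilon}+q .
\]
By Fatou's lemma we can fix $s_0$ such that $\iint_{\mathcal{D}}u^2e^{-2\phi}>1$ for $\Lambda=\Lambda_0$. As $\mathcal{D}$ is relatively compact in $(0,T)\times I$, this integral is finite, continuous in $\Lambda$, and tends to $0$ as $\Lambda\to\infty$. We fix $\Lambda\ge\Lambda_0$ with
\begin{equation}
\label{eq:normalised}
  \iint_{\mathcal{D}}u^2e^{-2\phi}\dd x\dd t=1 .
\end{equation}
For large $\Lambda_0$ the rectangle $\mathcal{R}=[T_1/2,T_1]\times[-R_0/2,R_0/2]$ contributes at most $1/2$ to this integral. Put $\mu=T_1/R^2\le C$. On $\mathcal{D}$ we have
\begin{equation}
\label{eq:q}
  q'=ax,\qquad a:=\frac{2(T_1-t)}{\varrho^2}=\frac2\varrho+\frac{2\mu x^2}{\varrho^2},\qquad\partial_tq=\frac{x^2}{\varrho^2}\le\frac{|q'|^2}4 .
\end{equation}
Define $k=(|q'|^2+\varepsilon\Lambda(t-s_0)^{-1-\varepsilon})^{1/2}$. Then $k\ge c\sqrt{\Lambda_0}$ and
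\begin{equation}
\label{eq:HJ}
  |\phi'|\le k,\qquad|\partial_t\phi|\le k^2,\qquad\partial_t\phi\le|\phi'|^2-\tfrac34k^2 .
\end{equation}
Let $\mathcal{D}_j=\{(t,x)\in\mathcal{D}\setminus\mathcal{R}\colon j\le k<j+1\}$. For large $\Lambda_0$ there is an integer $j\ge c\sqrt{\Lambda_0}$ for which $\mathcal{D}_j$ contributes at least $j^{-2}$ to~\eqref{eq:normalised}. On $\mathcal{D}_j$ we have $|x|\le\varrho|q'|/2\le Cj$. So $\mathcal{D}_j$ meets at most $Cj^5$ squares of the grid $j^{-2}\Z^2$. One of them, $Q=[s,s+j^{-2}]\times[z,z+j^{-2}]$, satisfies
\begin{equation}
\label{eq:cell}
  \iint_{Q\cap\mathcal{D}_j}u^2e^{-2\phi}\dd x\dd t\ge j^{-8}.
\end{equation}
Fix $(t_1,x_1)\in Q\cap\mathcal{D}_j$, let $\kappa$ be an integer nearest to $q'(t_1,x_1)$, and define $\mathcal{B},\chi,w$ as in Step~1. Note that $|\kappa|\le j+2$, and that $j$ is as large as we wish if $\Lambda_0$ is large.

\emph{Step 3: the barrier on the box.} At $(t_1,x_1)$ it holds that
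\begin{equation}
\label{eq:twobounds}
  a\le Cj\qquad\text{and}\qquad|q'|\le C(1+q^2).
\end{equation}
Indeed, if $|x_1|<R_0/2$, then $t_1<T_1/2$ and $\varrho\ge T_1/4$. Otherwise we use $a=|q'|/|x|$ and $|q'|=2(T_1-t)q^2/|x|^3$. By~\eqref{eq:q}, \eqref{eq:twobounds}, and the definition of $k$ we obtain at $(t_1,x_1)$
\begin{equation}
\label{eq:scales}
  \varrho\ge cj^{-1},\qquad\mu|x|\le Cj^{1/2}\varrho,\qquad t-s_0\ge cj^{-2/(1+\varepsilon)}.
\end{equation}
At the same point $q\le|xq'|/2\le Cj^2$ and $\Lambda(t-s_0)^{-\varepsilon}\le Cj^2$. Moreover, $\Lambda\ge1$ and~\eqref{eq:twobounds} give $j^2\le C(1+\phi^4+\phi^{1+1/\varepsilon})$. Hence
\begin{equation}
\label{eq:level}
  cj^{2\varepsilon/(1+\varepsilon)}\le\phi(t_1,x_1)\le Cj^2 .
\end{equation}
On $\mathcal{B}$ the function $\varrho$ differs from $\varrho(t_1,x_1)$ by at most $\tau+4\mu(|x_1|d+d^2)$. By~\eqref{eq:scales} this is $o(\varrho(t_1,x_1))$, and also $\tau=o(t_1-s_0)$. Thus $\mathcal{B}\subseteq\mathcal{D}$, and each of $\varrho$, $T_1-t$, $t-s_0$, and $a$ is constant on $\mathcal{B}$ up to a factor $1+o(1)$. Since $ad\le CN=o(j)$, it follows that $q'=\kappa+o(j)$ and $k=j+o(j)$ on $\mathcal{B}$. So~\eqref{eq:HJ} yields on $\mathcal{B}$
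\begin{equation}
\label{eq:slopes}
  \phi'=\kappa+o(j),\qquad-Cj^2\le\partial_t\phi\le\kappa^2-\tfrac34j^2+o(j^2).
\end{equation}
Put $\phi_0=\phi(s,z)$. Then $|\phi-\phi_0|\le C$ on $Q$, and~\eqref{eq:level} gives $N=o(\phi_0)$ and $\phi_0\le Cj^2$. We integrate~\eqref{eq:slopes} and use~\eqref{eq:tilt}, $jd=10N$, and $j^2\tau=N$. For $(s+t,z+y)\in\mathcal{B}$ this gives
\begin{equation}
\label{eq:gain}
  (we^\phi)(s+t,z+y)\le\exp\Big(\phi_0-\frac34j^2t-\frac{(y+2\kappa t)^2}{8\tau}+o(N)\Big).
\end{equation}

\emph{Step 4: contradiction.} For large $j$ the square $Q$ lies in the first half of $\mathcal{B}$ in time, and on $Q$ we have $\chi=1$ and $we^\phi\ge ce^{\phi_0}$. Since $\log j=o(N)$, \eqref{eq:cell} shows for $X=w\chi u$ that
\begin{equation}
\label{eq:first}
  \|X\|_{L^2(s,s+\tau/2)}\ge cj^{-4}e^{\phi_0}=\exp(\phi_0-o(N)).
\end{equation}
For $t\ge\tau/2$ we have $\frac34j^2t\ge\frac38N$. The function $b$ is bounded by $Cj^2$ and vanishes unless $d/2\le|y|\le d$. For such $y$ we have $|y+2\kappa t|\ge2N/j$, and hence $(y+2\kappa t)^2/(8\tau)\ge N/2$. Finally, $w\le\sqrt2e^{2\kappa^2\tau}\le e^{3N}\le e^{\phi_0-N}$ on $\mathcal{B}$. Therefore~\eqref{eq:normalised} and~\eqref{eq:gain} imply
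\begin{equation}
\label{eq:second}
  \tau^{-1/2}\|X\|_{L^2(s+\tau/2,s+\tau)}+\|\err\|_{L^2(s,s+\tau)}\le\exp\big(\phi_0-\tfrac38N+o(N)\big).
\end{equation}
Let $m=\lceil\phi_0-N/3\rceil$. For large $j$ the tuple $(s,z,\kappa,m)$ is a $j$-configuration, and by~\eqref{eq:first}--\eqref{eq:second} it satisfies~\eqref{eq:doubling}. This contradicts~\eqref{eq:BC} once $\Lambda_0$ exceeds a threshold which does not depend on $R$. Proposition~\ref{prop:growth} follows.
\end{proof}

\subsection{Initial traces, existence, and uniqueness for weak solutions}

We can now prove the Widder-type theorem announced in the introduction. Its first two items need no continuity of the coefficients.

\begin{theorem}
\label{thm:SHE}
Assume the setting in Subsection~\ref{sec:setting2}. Then
\begin{enumerate}[(i)]
\item every weak solution $u$ on $(0,T)\times I$ has paths in $L^2_{\loc}([0,T)\times I)$, and $u_t$ converges almost surely in $H^{-1}_{\loc}(I)$ as $t\searrow0$ to an $\cF_0$-measurable limit $u_0$, and
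\item every weak solution $u$ on $(0,T)\times\R$ satisfies for all $0<T_2<T_1<T$ almost surely
\begin{equation}
  \int_0^{T_2}\!\!\int_\R u^2\exp\Big(-\frac{8x^2}{T_1-T_2}\Big)\dd x\dd t<\infty .
\end{equation}
\end{enumerate}
If $f$ and $\sigma$ are Lipschitz continuous, then it holds in addition that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item two weak solutions $u,\tilde u$ on $(0,T)\times\R$ with $u_0=\tilde u_0$ almost surely coincide, and
\item $u\mapsto u_0$ is a bijection from the weak solutions on $(0,\infty)\times\R$ onto the $\cF_0$-measurable $H^{-1}_{\loc}(\R)$-valued random variables which lie almost surely in the class $\mathcal{E}$ defined in~\eqref{eq:classE}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Proof of (i).} By Lemma~\ref{lem:local} and a countable covering it suffices to show that $u$ is square integrable near $(0,x_0)$ for each $x_0\in I$. We may assume that $x_0=0$. Let $T_1,R_0$ be as in Proposition~\ref{prop:growth}. Then almost surely
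\begin{equation}
\label{eq:localgrowth}
  \int_0^{T_1/2}\!\!\int_{-R_0/2}^{R_0/2}u^2\exp(-2\Lambda_0t^{-1/30})\dd x\dd t<\infty .
\end{equation}
Put $\tau=\min\{\tau_0,T_1/4\}$, $w_t=p_{2-t}$, and $\ell(x)=(1-4x^2/R_0^2)^{-1}$. Let $\chi=e^{-\ell}$ on $(-R_0/2,R_0/2)$ and $\chi=0$ elsewhere. For $t\le2\tau$ we have $b_t\le C\ell^4\chi$. Hence $(b_t-t^{-1/5}\chi)^+$ vanishes unless $\ell\ge ct^{-1/20}$, and it is everywhere at most $C\exp(-ct^{-1/20})$. By~\eqref{eq:localgrowth} the random variable
\[
  \Upsilon=\tau^{-1/2}\|w\chi u\|_{L^2(\tau/2,2\tau)}+\|\err\|_{L^2(0,2\tau)}
\]
is therefore almost surely finite. On $\{\|w\chi u\|_{L^2(0,\tau/2)}=\infty,\ \Upsilon<n\}$ the event~\eqref{eq:doubling} occurs for all sufficiently small $s$. By Proposition~\ref{prop:doubling} and Fatou's lemma this set has probability at most $CK^{-\theta}$. Since $K$ and $n$ are arbitrary, $\|w\chi u\|_{L^2(0,\tau/2)}$ is almost surely finite.

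\emph{Proof of (ii).} Letting $R\to\infty$ in~\eqref{eq:apriori} gives
\begin{equation}
\label{eq:globalgrowth}
  \int_0^{T_1}\!\!\int_\R u^2\exp\Big(-2\Lambda_0t^{-1/30}-\frac{2x^2}{T_1-t}\Big)\dd x\dd t\le1 .
\end{equation}
It remains to treat small times. Put $t^*=T_1/8$, $w_t=p_{t^*-t}$, and $\tau=\min\{\tau_0,t^*/4\}$. For $t\le2\tau$ we have
\begin{equation}
\label{eq:wbounds}
  c\exp(-8x^2/T_1)\le w_t(x)^2\le C\exp(-4x^2/T_1).
\end{equation}
Thus $\|wu\|_{L^2(s,2\tau)}<\infty$ for all $s>0$. For $\chi=\chi_0(\cdot/R)$ with $R\ge1$, and for $t\le t^*/2$, it holds that
\begin{equation}
\label{eq:bR}
  b_t\le C\one_{\{|x|\ge R/2\}},
\end{equation}
where $C$ does not depend on $R$. Put $\Upsilon=\tau^{-1/2}\|wu\|_{L^2(\tau/2,2\tau)}+\|w\|_{L^2(0,2\tau)}$. On $\{\|wu\|_{L^2(0,\tau/2)}=\infty,\ \Upsilon<n\}$, for each sufficiently small $s$ the event~\eqref{eq:doubling} occurs for all sufficiently large $R$. Two applications of Fatou's lemma bound the probability of this set by $CK^{-\theta}$. Hence $\|wu\|_{L^2(0,\tau/2)}$ is almost surely finite. Together with~\eqref{eq:globalgrowth} and~\eqref{eq:wbounds} this proves~(ii).

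\emph{Proof of (iii).} Let $v=u-\tilde u$ and $T_2<T$. By~(ii) there is a deterministic $t^*\in(0,1]$ such that $\int_0^{T_2}\int_\R v^2e^{-x^2/(2t^*)}\dd x\dd t$ is almost surely finite. Let $w_t=p_{t^*-t}$, $\chi=\chi_0(\cdot/R)$, $\tau\le\min\{t^*/2,T_2\}$, and $\rho=\tau\wedge\inf\{t\colon\|wv\|_{L^2(0,t)}\ge n\}$. We subtract the representations of $\chi u$ and $\chi\tilde u$ in item~(ii) of Lemma~\ref{lem:local}. Lemma~\ref{lem:weights}, \eqref{eq:bR}, Young's inequality, and It\^o's isometry then give
\[
  \E\|w\chi v\|_{L^2(0,\rho)}^2\le C_1\tau^{1/2}\,\E\|wv\|_{L^2(0,\rho)}^2+C\,\E\|\one_{\{|x|\ge R/2\}}wv\|_{L^2(0,\rho)}^2,
\]
where $C_1$ depends only on the Lipschitz constants and $C$ does not depend on $R$. We choose $\tau$ with $C_1\tau^{1/2}<1$, and let $R\to\infty$ and then $n\to\infty$. This shows that $v=0$ on $(0,\tau]$. The same argument can be restarted at time $\tau$, and finitely many steps reach $T_2$.

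\emph{Proof of (iv).} Let $u$ be a weak solution on $(0,\infty)\times\R$. By~(ii), item~(ii) of Lemma~\ref{lem:local} applies to $\chi=e^{-ax^2}$ for every $a>0$. Hence $u_0\in\mathcal{E}$ almost surely. The map $u\mapsto u_0$ is injective by~(iii).

To prove surjectivity let $\xi$ be an $\cF_0$-measurable random element of $\mathcal{E}$. Choose $\psi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\psi(\cdot-j)=1$ and put $\xi_j=\psi(\cdot-j)\xi$. Then $\sup_je^{-aj^2}\|\xi_j\|_{H^{-1}}<\infty$ for all $a>0$. Fix $T_1<\infty$ and put $w_t=p_{2T_1-t}$. For $|j|\ge8$, $|x|\le|j|/2$, and $t\le T_1$ we have
\begin{equation}
\label{eq:offdiag}
  |P_t\xi_j(x)|\le C\|p_t(x-\cdot)\|_{H^1((j-2,j+2))}\|\xi_j\|_{H^{-1}}\le Ce^{-cj^2}\|\xi_j\|_{H^{-1}} .
\end{equation}
For $|x|\ge|j|/2$ we have $w_t(x)\le Ce^{-cj^2}$. With~\eqref{eq:square} this gives $\|wP_\cdot\xi_j\|_{L^2(0,T_1)}\le Ce^{-cj^2}\|\xi_j\|_{H^{-1}}$ for all $j$. Hence $h_t=\sum_jP_t\xi_j$ solves the heat equation and satisfies $\|wh\|_{L^2(0,T_1)}<\infty$. By~\eqref{eq:offdiag}, $h_t\to\xi$ in the sense of distributions.

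By partitioning $\Omega$ into sets in $\cF_0$ we may assume that $\|wh\|_{L^2(0,T_1)}$ is bounded. By~\eqref{eq:w1}, the map which sends $V$ to the process
\[
  \int_0^tP_{t-r}f(h_r+V_r)\dd r+\int_0^tP_{t-r}M_{\sigma(h_r+V_r)}\dd W_r
\]
is for large $\mu$ a contraction on the space of predictable random fields with finite norm $(\E\int_0^{T_1}e^{-2\mu t}\|w_tV_t\|^2\dd t)^{1/2}$. Let $V$ be its fixed point. By the stochastic Fubini theorem $u=h+V$ is a weak solution on $(0,T_1)\times\R$. For $\varphi\in C_c^\infty(\R)$ the functions $(P_{t-r}\varphi)/w_r$, $0\le r\le t\le T_1/2$, are bounded in $L^2(\R)\cap L^\infty(\R)$. Hence $\E\langle V_t,\varphi\rangle^2\to0$ as $t\searrow0$, and so $u_0=\xi$. By~(iii) the solutions for different $T_1$ are consistent. They define a weak solution on $(0,\infty)\times\R$, and Theorem~\ref{thm:SHE} is proved.
\end{proof}

\section{Examples and counterexamples}

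We first apply Theorem~\ref{thm:SEE} to two classes of equations on the torus $\T^d=\R^d/\Z^d$. We then show that assumptions on the size and on the spatial structure of the noise cannot be dropped from Theorem~\ref{thm:SHE}.

\subsection{Stochastic heat equations with arbitrary Lipschitz noise coefficients}

\begin{corollary}
\label{cor:white}
Let $d\in\N$, $m>d/2$, $T\in(0,\infty)$, $H=U=L^2(\T^d)$, and $A=-(-\Delta)^m$. Let $f,\sigma\colon\R\to\R$ be Lipschitz continuous with $|f|\le C(1+|\sigma|)$, and put $F(v)=f(v)$ and $B(v)=M_{\sigma(v)}$. Then
\begin{enumerate}[(i)]
\item the solutions of~\eqref{eq:SEE} correspond bijectively to the orbits $h$ for which $\sigma(h)\in L^2((0,T)\times\T^d)$ almost surely,
\item under~\eqref{eq:intro.lower} they correspond bijectively, through their initial traces, to the $\cF_0$-measurable $H^{-m}(\T^d)$-valued random variables, and
\item if $d=m=1$ and $1+|\sigma(z)|$ is comparable to $1+|z|^\gamma$ for some $\gamma\in(0,1]$, then a solution which converges to $\delta_0'$ in the sense of distributions as $t\searrow0$ exists if and only if $\gamma<3/4$.
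\end{enumerate}
\end{corollary}

\begin{proof}
Take $\eta=1$, $\alpha=0$, and $\beta\in(d/(4m),1/2)$. Computing in the Fourier basis shows that $\|B(v)\|_{HS(U,H_{-\beta})}$ and $\nu(v)$ are both positive multiples of $\|\sigma(v)\|_H$, and that $B$ is Lipschitz continuous. So (i) and~(ii) follow from Theorem~\ref{thm:SEE}. A solution converges to $\delta_0'$ if and only if its orbit is $h_t=e^{tA}\delta_0'$. As $t\searrow0$, the quantity $1+\int_\T|h_t|^{2\gamma}\dd x$ is comparable to $1+t^{1/2-2\gamma}$. This is integrable if and only if $\gamma<3/4$.
\end{proof}

\subsection{The parabolic Anderson model with coloured noise}

In the next result the noise has the spatial covariance $(1-\Delta)^{-a}$, and $2a+2>d$ is Dalang's condition. The space of initial values grows by exactly the number of derivatives by which the noise is smoothed.

\begin{corollary}
\label{cor:coloured}
Let $d\in\N$ and $a\ge0$ satisfy $2a+2>d$. Let $T\in(0,\infty)$, $H=H^{-a}(\T^d)$, $U=H^a(\T^d)$, $A=\Delta$, $F=0$, and $B(v)=M_v$. Then the solutions of~\eqref{eq:SEE} correspond bijectively, through their initial traces, to the $\cF_0$-measurable $H^{-1-a}(\T^d)$-valued random variables.
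\end{corollary}

\begin{proof}
Take $\eta=1$ and $\beta\in[0,1/2)$ with $2a+4\beta>d$, and write $\langle k\rangle=(1+|2\pi k|^2)^{1/2}$. Then
\[
  \|B(v)\|_{HS(U,H_{-\beta})}^2=\sum_{k\in\Z^d}|\hat v(k)|^2\sum_{l\in\Z^d}\langle l\rangle^{-2a-4\beta}\langle l-k\rangle^{-2a}.
\]
If $|l-k|\ge|k|/2$, the inner summand is at most $C\langle k\rangle^{-2a}\langle l\rangle^{-2a-4\beta}$. Otherwise $|l|>|k|/2>|l-k|$, and it is at most $C\langle k\rangle^{-2a}\langle l-k\rangle^{-2a-4\beta}$. Hence $B$ is a bounded linear operator from $H$ to $HS(U,H_{-\beta})$. The zero Fourier mode alone gives $\nu(v)\ge\|v\|_H$. Thus~\eqref{eq:elliptic} holds, and Theorem~\ref{thm:SEE} applies.
\end{proof}

\subsection{Stochastic heat equations with bounded or spatially constant noise}
\label{sec:counter}

\begin{prop}
\label{prop:counter}
Let $f,\sigma\colon\R\to\R$ be bounded and Lipschitz continuous. Then~\eqref{eq:SHE} has infinitely many weak solutions on $(0,\infty)\times\R$ which are continuous on $[0,\infty)\times\R$ and vanish at $t=0$. It also has a weak solution without a distributional initial trace.
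\end{prop}

\begin{proof}
Let $h$ be any solution of the heat equation on $(0,\infty)\times\R$. The functions $f(h(t,x)+\cdot)$ and $\sigma(h(t,x)+\cdot)$ are bounded and Lipschitz continuous uniformly in $(t,x)$. The stochastic heat equation with these coefficients and initial value zero has a continuous mild solution $v$ (see~\cite{Walsh}). It satisfies $\E|v(t,x)|^2\le C(t^{1/2}+t^2)$ with $C$ independent of $h$, and $u=h+v$ is a weak solution of~\eqref{eq:SHE}. For the first assertion let $h$ run through the integer multiples of Tychonoff's solution. For the second take $h$ as in~\eqref{eq:notrace}.
\end{proof}

The same two choices of $h$ work if $f=0$, $\sigma(z)=z$, and $W$ is replaced by a scalar Brownian motion. Indeed, $h(t,x)\exp(W_t-t/2)$ is then a weak solution (cf.\ Proposition~3.3 in~\cite{AJK}).

\end{document}
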